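\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}\newcommand{\sP}{\mathsf P}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
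\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\newcommand{\Var}{\mathrm{Var}}\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title[Fourier--Mukai partners in the Grothendieck ring]{Fourier--Mukai partners in the Grothendieck ring: K3 surfaces of Picard number at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex projective K3 surface of Picard number at least five, or an elliptic one of Picard number at least three. We prove that every Fourier--Mukai partner $Y$ of $X$ satisfies $([X]-[Y])\cdot[\GL_n]=0$ in the Grothendieck ring of varieties for some $n$. Thus $X$ and $Y$ have the same class in the Grothendieck ring of stacks and in the completed Grothendieck ring of varieties. If the transcendental lattice of $X$ has no extra Hodge endomorphisms, this equation characterizes the partners of $X$ among K3 surfaces. The proof combines two identities between classes of genus one curves with weak approximation for isotropic divisor classes.
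\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ and $Y$ be smooth projective complex varieties. They are called \emph{D-equivalent}, or \emph{Fourier--Mukai partners}, when their bounded derived categories of coherent sheaves are equivalent. They are called \emph{L-equivalent} when a power of $\bL=[\bA^1]$ kills $[X]-[Y]$ in the Grothendieck ring of varieties. Ito, Miura, Okawa and Ueda \cite{IMOU} and Kuznetsov and Shinder \cite{KS} asked whether the first property implies the second.

In \cite{IMOU} the question is also raised for the completion $\widehat K_0(\Var/\bC)$ with respect to dimension. The completion map factors as
\begin{equation}\label{eq:rings}
 K_0(\Var/\bC)[\bL^{-1}]\to R_\bC\to\widehat K_0(\Var/\bC),
\end{equation}
where, for a field $F$, we write
\[
 R_F=K_0(\Var/F)\bigl[\bL^{-1},\,(\bL^i-1)^{-1}\mid i\ge1\bigr].
\]
This is the \emph{Grothendieck ring of stacks} \cite{Ek}.

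D-equivalence does not imply L-equivalence for abelian varieties \cite{IMOU,Ef}, nor for hyperk\"ahler manifolds of higher dimension \cite{Me2}. We are concerned with K3 surfaces.

\begin{problem}\label{pb:main}
In which of the rings \eqref{eq:rings} do D-equivalent K3 surfaces have the same class?
\end{problem}

L-equivalence has been established for the following families.
\begin{enumerate}
\item A general K3 surface $X$ of degree $12$ has a non-isomorphic partner $Y$ with $([X]-[Y])\cdot\bL^3=0$. This is the main theorem of \cite{IMOU}. Hassett and Lai \cite{HL} lowered the exponent to $1$.
\item Kuznetsov and Shinder \cite{KS} treat certain pairs of degrees $8$ and $2$. Kapustka, Kapustka and Moschetti \cite{KKM} treat certain pairs of degree $2$.
\item Shinder and Zhang \cite{SZ} treat an elliptic K3 surface of multisection index $5$ and its relative Jacobian of degree $2$.
\end{enumerate}
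Each of these proofs uses a projective construction that is particular to a small degree. Results without a restriction on the degree are known for Chow motives. Huybrechts \cite{Hu2} proved that D-equivalent K3 surfaces have isomorphic rational motives. Lin, Sechin and Shinder \cite{LSS} prove that D-equivalent genus one curves have isomorphic integral motives after Tate motives are added, and they announce the analogue for K3 surfaces.

Our main result covers all partners, whatever the degree or the discriminant, once the Picard number is large enough. Elliptic fibrations are not required to have a section.

\begin{theorem}\label{th:main}
Let $X$ be a complex projective K3 surface of Picard number $\rho$. Assume that $\rho\ge5$, or that $\rho\ge3$ and $X$ has an elliptic fibration. Then for every Fourier--Mukai partner $Y$ of $X$ there is an integer $n$ such that
\begin{equation}\label{eq:main}
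 ([X]-[Y])\cdot\bL^{n(n-1)/2}\prod_{i=1}^n(\bL^i-1)=0\in K_0(\Var/\bC).
\end{equation}
In particular, $[X]=[Y]$ in $R_\bC$ and in $\widehat K_0(\Var/\bC)$.
\end{theorem}

The multiplier in \eqref{eq:main} is $[\GL_n]$. Every denominator allowed in $R_\bC$ divides it for large $n$, so \eqref{eq:main} is equivalent to $[X]=[Y]$ in $R_\bC$. A Hodge-theoretic argument of Efimov \cite{Ef} and Meinsma \cite{Me1} supplies a converse.

\begin{corollary}\label{cr:iff}
Let $X$ be as in Theorem~\ref{th:main}, and assume that the ring of Hodge endomorphisms of its transcendental lattice $T(X)$ is $\bZ$. Then a projective K3 surface $Y$ is D-equivalent to $X$ if and only if $[X]=[Y]$ in $R_\bC$.
\end{corollary}

\begin{remark}
Because of the factors $\bL^i-1$, Theorem~\ref{th:main} does not assert L-equivalence. It also says nothing about Picard number one. So it does not contain the results (1)--(3). Its gain is the passage from particular families to all partners of all the surfaces in its range. The remaining cases are discussed in Section~\ref{sc:complements}.
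\end{remark}

The geometric input is the following theorem on curves. For an elliptic curve $E$ over $F$, let $C_\xi$ be the torsor with class $\xi\in H^1(F,E)$.

\begin{theorem}\label{th:curves}
Let $E$ be an elliptic curve over a field $F\supset\bC$, and let $\xi,\eta\in H^1(F,E)$. The following equalities hold in $R_F$.
\begin{enumerate}
\item $[C_{a\xi}]=[C_\xi]$ if $a$ is prime to the order of $\xi$.
\item $[C_{\xi+\eta}]+[E]=[C_\xi]+[C_\eta]$ if $\xi$ and $\eta$ have coprime orders.
\end{enumerate}
\end{theorem}

Part (1) applies to the \emph{coprime Jacobians} of an elliptic K3 surface, that is, to its relative Jacobians of degree prime to the multisection index. This is not enough for Theorem~\ref{th:main}. Meinsma and Shinder \cite{MSh} found partners in Picard number two which are not Jacobians. In the range of Theorem~\ref{th:main} there can be arbitrarily many partners, no two of which are linked by a chain of coprime Jacobians (Example~\ref{ex:many}). Part (2) allows us to pass through K3 surfaces which are only isogenous to $X$. It shows that the change in the class is a sum of contributions from the individual primes, and each contribution can then be studied with a different elliptic fibration.

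Section~\ref{sc:stacks} collects rules for computing in $R_F$. Sections~\ref{sc:etale} and~\ref{sc:Brauer} deal with finite \'etale schemes and their Brauer classes. They use an idea of Ganz, explained by Becerra and Lupercio in \cite[Section 2]{BL}: the product of two Brauer relations at different primes gives an isomorphism of tori. In Section~\ref{sc:curves} we express the class of a genus one curve as a polynomial in classes of stacks of semistable bundles of degree zero, and deduce Theorem~\ref{th:curves}. Theorem~\ref{th:main} is proved in Section~\ref{sc:K3}, and Corollary~\ref{cr:iff} in Section~\ref{sc:complements}.

\subsection*{Notation and conventions}
All base fields contain $\bC$. A variety is a quasi-projective scheme over a field, and a stack is an algebraic stack of finite type over a field with affine stabilizers. For an extension $L/F$, the image of $x\in R_F$ in $R_L$ is written $x_L$. Weil restriction is denoted by $\Res$. We put
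\[
 \sP=\bZ\bigl[\bL^{\pm1},\,(\bL^i-1)^{-1}\mid i\ge1\bigr].
\]
The elements $\bL^i-\bL^j$ with $i\ne j$ are units of $\sP$.

\section{Classes of stacks}\label{sc:stacks}

Every stack over $F$ is stratified by quotient stacks $U/\GL_n$ with $U$ a variety \cite[Proposition 3.5.9]{Kr}. It has a class in $R_F$, which is additive in stratifications, multiplicative in products, and equal to $[U]/[\GL_n]$ on such a stratum \cite[Section 1]{Ek}. Identities between classes can be checked fibre by fibre (cf.\ \cite{FSS}).

\begin{lemma}\label{lm:fibres}
Let $\cX_1,\dots,\cX_l$ be stacks over a stack $\cS$, and let $a_1,\dots,a_l\in R_F$. Suppose that $\sum_i(a_i)_L[\cX_{i,s}]=0$ in $R_L$ for every extension $L/F$ and every $s\in\cS(L)$. Then $\sum_ia_i[\cX_i]=0$ in $R_F$.
\end{lemma}

\begin{proof}
Base change along $U\to U/\GL_n$ multiplies all classes by the unit $[\GL_n]$. So we may assume that $\cS$ is an integral variety, and likewise that the $\cX_i$ are varieties. After clearing denominators and absorbing the $a_i$ into the $\cX_i$, we may assume that $a_i\in\bZ$. At the generic point of $\cS$, the relation multiplied by some $[\GL_n]$ follows from finitely many isomorphisms and scissor relations. These extend over a dense open subset, and we conclude by Noetherian induction.
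\end{proof}

We shall use three consequences.
\begin{itemize}
\item[(F1)] If $a\in R_F$ and the fibre of $\cX\to\cS$ over every $L$-point has class $a_L$, then $[\cX]=a[\cS]$. In particular, a morphism which is an equivalence on $L$-points for all $L$ preserves classes.
\item[(F2)] If $x\in R_F$ satisfies $x_L=0$ whenever $\cS(L)\ne\emptyset$, then $x[\cS]=0$.
\item[(F3)] Let $A^\times$ be the algebraic group of units of a finite-dimensional $F$-algebra. Then $[A^\times]$ is a unit, and a quotient stack $V/A^\times$ has class $[V]/[A^\times]$.
\end{itemize}
For (F3), note that $A^\times$-torsors over fields are trivial by Hilbert's Theorem 90. Apply (F1) to $V\to V/A^\times$, first with $V=\Spec F$.

\section{Finite \'etale schemes}\label{sc:etale}

\begin{proposition}\label{pr:Gassmann}
Let $Z$ and $Z'$ be finite \'etale $F$-schemes. If the Galois modules $\bZ[Z(\overline F)]$ and $\bZ[Z'(\overline F)]$ are isomorphic, then $[Z]=[Z']$ in $R_F$.
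\end{proposition}

\begin{proof}
Let $d$ be the common degree. Choose a finite Galois extension, with group $\Gamma$, which splits $Z$ and $Z'$. Let $B\subset K_0(\Var/F)$ be the image of the Burnside ring of $\Gamma$. Stratify $\Res_{Z/F}\bA^1\simeq\bA^d$ by the set of non-zero coordinates. Induction on $d$ then gives, as in \cite{Ro},
\[
 [\Res_{Z/F}\bG_m]=\sum_{i=0}^da_i\bL^{d-i},\qquad a_i\in B,\quad a_0=1,\quad a_1=-[Z].
\]
Define $a_i'$ in the same way from $Z'$. The two tori have isomorphic character lattices, so
\begin{equation}\label{eq:tori}
 \sum_i(a_i-a_i')\bL^{d-i}=0\in K_0(\Var/F).
\end{equation}

Define additive operators $\psi^m$ on $K_0(\Var/F)$ by
\[
 \sum_{m\ge1}\psi^m[V]\,t^m=t\,\frac{\zeta_V'(t)}{\zeta_V(t)},\qquad
 \zeta_V(t)=\sum_{j\ge0}[\Sym^jV]\,t^j.
\]
Totaro's formula $[\Sym^j(V\times\bA^1)]=\bL^j[\Sym^jV]$ (see \cite[Lemma 4.4]{Go}) gives $\psi^m(\bL x)=\bL^m\psi^m(x)$.

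For a finite $\Gamma$-set $W$, the same definition makes sense in the Burnside ring. Counting the fixed points of a subgroup $H\subset\Gamma$ sends $\zeta_W(t)$ to $\prod_O(1-t^{|O|})^{-1}$, where $O$ runs over the $H$-orbits. So it sends $\psi^m(W)$ to the sum of those $|O|$ which divide $m$. If $m$ is prime to $|\Gamma|$, this sum is $|W^H|$. Hence such a $\psi^m$ is the identity on $B$.

Applying $\psi^m$ to \eqref{eq:tori}, we obtain $\sum_i(a_i-a_i')\bL^{m(d-i)}=0$ for infinitely many $m$. The Vandermonde determinant formed from $d+1$ of these values is a unit of $\sP$. Therefore $a_1=a_1'$ in $R_F$.
\end{proof}

\begin{definition}
Let $p$ be a prime. For varieties $V$ and $V'$ over $F$, we write $V\sim_pV'$ if there are quasi-finite morphisms $V\to U\leftarrow V'$ to a variety $U$ with the following property: for every point $u\in U$, the two geometric fibres have isomorphic permutation modules over $\bZ[1/p]$, as modules over the absolute Galois group of $F(u)$. Let $I_p(F)\subset K_0(\Var/F)$ be the set of differences $[V]-[V']$ with $V\sim_pV'$.
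\end{definition}

The set $I_p(F)$ is an ideal. These ideals are preserved by extension of the base field. They are also preserved when a variety over a finite extension of $F$ is regarded as a variety over $F$. The matrix in the next proof is that of Ganz; see \cite[Lemma 2.1]{BL}.

\begin{corollary}\label{cr:product}
If $p$ and $q$ are distinct primes, then $I_p(F)\cdot I_q(F)$ maps to zero in $R_F$.
\end{corollary}

\begin{proof}
Let $V\sim_pV'$ and $W\sim_qW'$. By Lemma~\ref{lm:fibres}, applied over the product of the two bases, we may assume that both bases are $\Spec F$ and that the four varieties are finite \'etale. Let $M,M',N,N'$ be their integral permutation modules. There are equivariant maps $f\colon M\to M'$, $f'\colon M'\to M$, $g\colon N\to N'$ and $g'\colon N'\to N$ such that $ff'$ and $f'f$ are multiplication by $p^a$, while $gg'$ and $g'g$ are multiplication by $q^b$. Choose integers with $xp^a+yq^b=1$. The matrices
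\[
 \begin{pmatrix}f\otimes1&-y(1\otimes g')\\1\otimes g&x(f'\otimes1)\end{pmatrix},\qquad
 \begin{pmatrix}x(f'\otimes1)&y(1\otimes g')\\-1\otimes g&f\otimes1\end{pmatrix}
\]
are inverse isomorphisms between $(M\otimes N)\oplus(M'\otimes N')$ and $(M'\otimes N)\oplus(M\otimes N')$. Proposition~\ref{pr:Gassmann} gives $([V]-[V'])([W]-[W'])=0$.
\end{proof}

\begin{lemma}\label{lm:Weil}
Let $Z=\coprod_i\Spec F_i$ be finite \'etale over $F$. Let $S=\coprod_iS_i$ and $S'=\coprod_iS_i'$ be varieties over $Z$ with $[S_i]-[S_i']\in I_p(F_i)$ for all $i$. Then $[\Res_{Z/F}S]-[\Res_{Z/F}S']\in I_p(F)$.
\end{lemma}

\begin{proof}
We first record two properties of $\Res=\Res_{Z/F}$. A piecewise isomorphism is given by two morphisms from a common stratification, each bijective on points over all fields. Their Weil restrictions have the same property. So $\Res$ takes piecewise isomorphic varieties to varieties with the same class. It also preserves $\sim_p$. Indeed, a geometric fibre of $\Res V\to\Res U$ is a product of fibres of $V\to U$, indexed by the geometric points of $Z$, and we can take the tensor product of the given isomorphisms.

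Choose $V\sim_pV'$ over $Z$ with $[S]+[V']=[S']+[V]$ on every component of $Z$. The group $K_0$ is the group completion of the monoid of varieties modulo piecewise isomorphism. So $S\sqcup V'\sqcup W_0$ and $S'\sqcup V\sqcup W_0$ are piecewise isomorphic over $Z$ for some $W_0$. With $W=V'\sqcup W_0$, the two properties give
\begin{equation}\label{eq:Weil}
 [\Res(S\sqcup W)]\equiv[\Res(S'\sqcup W)]\pmod{I_p(F)}.
\end{equation}
The variety $\Res(S\sqcup W)$ is a disjoint union indexed by the Galois orbits of subsets $J\subset Z(\overline F)$. If $L$ is the field of definition of $J$, the corresponding piece is
\[
 \Res_{J/L}(S_J)\times_L\Res_{J^c/L}(W_{J^c}).
\]
By induction on the degree of $Z$, the pieces with $J\ne Z(\overline F)$ cancel from the two sides of \eqref{eq:Weil}. What remains is the assertion.
\end{proof}

\section{Brauer classes}\label{sc:Brauer}

Let $Z$ be finite \'etale over $F$. We say that an extension $L/F$ \emph{splits} $\alpha\in\Br(Z)$ if $\alpha$ vanishes on $Z_L$. Fix a primitive $p$-th root of unity $\omega$. The symbol algebra $(a,b)_p$ has generators $u,v$ and relations $u^p=a$, $v^p=b$, $vu=\omega uv$.

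\begin{lemma}\label{lm:SB}
The Severi--Brauer variety $S$ of a symbol algebra $A=(a,b)_p$ over $F$ satisfies $[S]-[\bP^{p-1}]\in I_p(F)$.
\end{lemma}

\begin{proof}
We may assume that $A$ is a division algebra. The elements $u$ and $v$ generate a subgroup $G\simeq(\bZ/p)^2$ of $A^\times/F^\times$, which acts on $S$. Let $H$ run over its $p+1$ subgroups of order $p$. In $\bZ[1/p][G]$, the averaging idempotents give an orthogonal decomposition $1=e_G+\sum_H(e_H-e_G)$. Hence
\[
 \bZ[1/p][G]\oplus\bZ[1/p]^{\oplus p}\simeq\bigoplus_H\bZ[1/p][G/H].
\]
Let $W$ be any $G$-variety. Tensoring this isomorphism over $G$ with the permutation modules of the fibres of $W\to W/G$ shows that
\[
 \Theta(W):=[W]+p[W/G]-\sum_H[W/H]\in I_p(F).
\]
In this proof, quotients are quotient varieties.

Let $S_0=\bP^{p-1}$ be the $G$-variety obtained for $a=b=1$. Then $S$ is the twist of $S_0$ by a cocycle with values in $G$, so $S/G\simeq S_0/G$. Each $H$ acts diagonally on $S_0$ in suitable coordinates. A quotient of a split torus by a finite subgroup is a split torus of the same dimension, so the orbit decomposition gives $[S_0/H]=[\bP^{p-1}]$. It remains to show that $[S/H]=[\bP^{p-1}]$, since then $\Theta(S)-\Theta(S_0)=[S]-[\bP^{p-1}]$.

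Let $w=u^iv^j$ generate $H$. The field $K=F[w]$ is cyclic of degree $p$ over $F$. The torus $T=(\Res_{K/F}\bG_m)/\bG_m$ contains $H$, and over $\overline F$ it acts on $S$ as the diagonal torus acts on $\bP^{p-1}$. The group $\Gal(K/F)$ permutes the non-open orbits freely. Each of them is a split torus over $K$, and so is its quotient by $H$. Comparing with the orbits of $T$ on $\bP(K)\simeq\bP^{p-1}$, we get
\[
 [S/H]-[\bP^{p-1}]=[S^\circ/H]-[T],
\]
where $S^\circ\subset S$ is the open orbit.

The fixed points of an element of $G\setminus H$ lie in $S^\circ$ and form a single $H$-orbit. This orbit is a rational point of the $T/H$-torsor $S^\circ/H$, so $S^\circ/H\simeq T/H$. Finally, if $\sigma$ generates $\Gal(K/F)$, then $z\mapsto\sigma(z)/z$ is an isogeny $T\to T$ with kernel $H$. Hence $T/H\simeq T$.
\end{proof}

\begin{proposition}\label{pr:split}
Let $\alpha,\beta\in\Br(Z)$ have coprime orders, and let $x\in R_F$. If $x_L=0$ for every extension $L$ which splits $\alpha$ or splits $\beta$, then $x=0$.
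\end{proposition}

\begin{proof}
Let $\alpha'\in\Br(Z)$. Suppose that the proposition holds for $(\alpha',\beta)$, and that it holds for $(\alpha_L,\beta_L)$ over every $L$ which splits $\alpha'$. Then it holds for $(\alpha,\beta)$. Taking $\alpha'=p\alpha$ for a prime $p$ dividing the order of $\alpha$, we reduce by induction to the case $p\alpha=0$. The Merkurjev--Suslin theorem \cite{MSu} says that $\alpha$ is then a sum of symbols $(a,b)_p$ with $a,b\in\cO(Z)^\times$. Taking $\alpha'$ to be one of them, we reduce by induction on their number to a single symbol. In the same way we may assume that $\beta$ is a symbol of prime degree $q\ne p$.

Let $P$ and $Q$ be the Weil restrictions from $Z$ to $F$ of the two Severi--Brauer schemes. Let $P_0$ and $Q_0$ be those of $\bP^{p-1}_Z$ and $\bP^{q-1}_Z$. By (F2) we have $x[P]=x[Q]=0$. Lemmas~\ref{lm:SB} and~\ref{lm:Weil} and Corollary~\ref{cr:product} give
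\[
 ([P]-[P_0])([Q]-[Q_0])=0,
\]
and therefore $x[P_0][Q_0]=0$. By (F1) for the orbit map $\Res_{Z/F}\GL_p\to P_0$, the class $[P_0]$ divides $[\Res_{Z/F}\GL_p]$, which is a unit by (F3). Likewise $[Q_0]$ is a unit. Hence $x=0$.
\end{proof}

For a function $m\colon Z\to\bZ_{\ge0}$, let $\cV_m(\alpha)$ be the $F$-stack of $\alpha$-twisted vector bundles of rank $m$ on $Z$. It has an $L$-point if and only if the index of $\alpha$ at every point of $Z_L$ divides the value of $m$ there. Such an $L$-point is unique up to isomorphism.

\begin{lemma}\label{lm:descent}
Let $\cV=\cV_m(\alpha)$, and let $\cX$ and $\cX'$ be stacks over $F$. Suppose that $[\cX_L]=[\cX'_L]$ whenever $\cV(L)\ne\emptyset$, and that $\cX(L)=\cX'(L)=\emptyset$ whenever $\cV(L)=\emptyset$. Then $[\cX]=[\cX']$.
\end{lemma}

\begin{proof}
Let $e$ be the class of the inertia stack of $\cV$. If $\cV$ has an $L$-point with endomorphism algebra $A$, then the inertia stack over $L$ is the quotient of $A^\times$ by conjugation. So $e_L=1$ by (F3). Three applications of (F2) give $[\cX]=e[\cX]=e[\cX']=[\cX']$.
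\end{proof}

\begin{proposition}\label{pr:Amitsur}
If $\alpha$ and $\alpha'$ generate the same subgroup of $\Br(Z)$, then $[\cV_m(\alpha)]=[\cV_m(\alpha')]$.
\end{proposition}

\begin{proof}
The two classes have the same indices over every extension of $F$. So twisted bundles of a given rank exist for one exactly when they exist for the other.

Let $U,W$ be $\alpha$-twisted bundles, and let $U',W'$ be $\alpha'$-twisted bundles of the same respective ranks. Write $\Inj$ for the variety of injective homomorphisms. We claim that
\begin{equation}\label{eq:Inj}
 [\Inj(U,W)]=[\Inj(U',W')].
\end{equation}
We use induction on the sum of the ranks of $U$ at the geometric points of $Z$, allowing the field and the classes to vary.

The varieties $\Hom(U,W)$ and $\Hom(U',W')$ are affine spaces of the same dimension. Stratify them by the rank $j\colon Z(\overline F)\to\bZ_{\ge0}$ of a homomorphism. It suffices to compare the strata of non-injective maps, each over the field of definition of $j$. A point of such a stratum has an image, which is a twisted bundle of rank $j$. So by Lemma~\ref{lm:descent} we may assume that there is an $\alpha$-twisted bundle $I$ of rank $j$. Every homomorphism of rank $j$ factors through $I$, uniquely up to $\Aut(I)$. Thus the stratum has class
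\[
 [\Inj(I^\vee,U^\vee)]\,[\Inj(I,W)]\,/\,[\Inj(I,I)].
\]
By induction, all three terms agree with their counterparts for $\alpha'$. This proves \eqref{eq:Inj}.

If $\cV_m(\alpha)$ has a point $U$ over a field, its class over that field is $[\Inj(U,U)]^{-1}$. The proposition now follows from \eqref{eq:Inj} and Lemma~\ref{lm:descent}.
\end{proof}

\section{Curves of genus one}\label{sc:curves}

Let $C$ be a smooth projective geometrically connected curve of genus one over $F$, with a line bundle of degree $n>0$. Let $\cP^d$ be the stack of line bundles of degree $d$ on $C$. Tensor products give isomorphisms $\cP^d\simeq\cP^{d+n}$ and $\cP^i\times\cP^j\simeq\cP^i\times\cP^{i+j}$. Hence $x_i\mapsto[\cP^i]$ defines a homomorphism
\begin{equation}\label{eq:ev}
 \cA:=\sP[x_i\mid i\in\bZ/n]\big/(x_ix_j-x_ix_{i+j})\longrightarrow R_F.
\end{equation}
Since $\cP^1\simeq C\times B\bG_m$, it sends $(\bL-1)x_1$ to $[C]$. The ring $\cA$ depends only on $n$.

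The next lemma is a form of the motivic Siegel formula \cite{BD} combined with the Harder--Narasimhan recursion. To keep all sums finite we count only bundles with positive slopes, a truncation of the kind used in \cite{FSS}. Put
\[
 G(z)=\frac{1}{1-z^n}\sum_{i=1}^nx_iz^i,\qquad \mathfrak m=(x_i\mid i\in\bZ/n)\subset\cA.
\]

\begin{lemma}\label{lm:Siegel}
For each $r\ge2$ there is an element $b_r\in\cA$, depending only on $n$ and $r$, with the following properties. Its image under \eqref{eq:ev} is the class of the stack of semistable bundles of rank $r$ on $C$ with trivialized determinant, and
\begin{equation}\label{eq:linear}
 b_r\equiv1+G(\bL^{-1})-r\,G(\bL^{-r})\pmod{\mathfrak m^2}.
\end{equation}
For $r=2$ this congruence is an equality.
\end{lemma}

\begin{proof}
Call a bundle \emph{positive} if all its Harder--Narasimhan slopes are positive. Positive bundles of rank $r$ and degree $d$ form a stack of finite type, and they have $h^1=0$ and $h^0=d$. Define $u_{r,d}\in\cA$ for $r,d\ge1$ by $u_{1,d}=1$ and
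\begin{equation}\label{eq:u}
 (\bL^d-1)u_{r,d}=(\bL^d-1)u_{r-1,d}+\sum_{0<t<d}(\bL^t-1)\bL^{d-rt}x_t\,u_{r-1,d-t}.
\end{equation}
We claim that, for every line bundle $M$ of degree $d$ over any extension of $F$, the stack of positive bundles $\cE$ of rank $r$ with an isomorphism $\det\cE\simeq M$ has class $u_{r,d}$.

To prove this by induction on $r$, count such bundles together with a non-zero section. This multiplies the class by $\bL^d-1$. Saturating the section gives a sequence
\[
 0\to A\to\cE\to\cQ\to0,
\]
where $A$ is a line bundle of degree $t$ with $0\le t<d$, and $\cQ$ is positive with determinant $M\otimes A^{-1}$.

If $t>0$, every such extension is positive. The line bundle $A$ contributes $x_t$, its section contributes $\bL^t-1$, and $\cQ$ contributes $u_{r-1,d-t}$. The stack of extensions $\Ext^1(\cQ,A)/\Hom(\cQ,A)$ contributes $\bL^{-\chi(\cQ,A)}=\bL^{d-rt}$.

If $t=0$, the section trivializes $A$. We have $\Hom(\cQ,\cO)=0$ and $\dim\Ext^1(\cQ,\cO)=d$, and $\cE$ is positive exactly when the extension does not split. Indeed, let $\cE''$ be a non-zero semistable quotient of $\cE$ of degree at most zero. The map $\cO\to\cE''$ is non-zero, because $\cQ$ is positive. So $\cE''$ has degree zero, and $\cE''/\cO$ is a quotient bundle of $\cQ$ of degree zero. It must vanish, which gives a splitting. The claim now follows from (F1) and \eqref{eq:u}.

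Define $s_{r,d}\in\cA$ recursively by
\begin{equation}\label{eq:HN}
 u_{r,d}=\sum\bL^{-\sum_{i<j}(d_ir_j-d_jr_i)}\,x_{d_1}\cdots x_{d_{l-1}}\,s_{r_1,d_1}\cdots s_{r_l,d_l}.
\end{equation}
The sum is over the finitely many decompositions $(r,d)=\sum_{i=1}^l(r_i,d_i)$ with $r_i\ge1$ and $d_1/r_1>\dots>d_l/r_l>0$. The Harder--Narasimhan stratification and (F1) show that $s_{r,d}$ is the class of the stack of semistable bundles with an isomorphism $\det\cE\simeq M$. Here the factors $x_{d_i}$ account for the determinants of the first $l-1$ graded pieces. After twisting by a line bundle of degree $n$, we can take $b_r=s_{r,rn}$.

All the $u_{r,d}$ and $s_{r,d}$ are congruent to $1$ modulo $\mathfrak m$. In \eqref{eq:HN} with $d=rn$, the terms with $l=2$ have $(r_2,d_2)=(j,jn-i)$, where $0<j<r$ and $0<i<jn$. Hence, modulo $\mathfrak m^2$,
\[
 b_r\equiv1+\frac1{1-\bL^{-rn}}\sum_{0<t<rn}(\bL^{-t}-\bL^{-rt})x_t-\sum_{j=1}^{r-1}\sum_{0<i<jn}\bL^{-ri}x_i.
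\]
For $r=2$ nothing has been discarded. Now substitute
\[
 \sum_{0<i<jn}z^ix_i=(1-z^{jn})G(z)-z^{jn}x_0
\]
and put $y=\bL^{-rn}$. The coefficient of $G(\bL^{-1})$ is $1$. The coefficients of $G(\bL^{-r})$ and of $x_0$ are
\[
 -\frac{1-y^r}{1-y}-\sum_{j=1}^{r-1}(1-y^j)=-r,\qquad
 \frac{y^r-y}{1-y}+\sum_{j=1}^{r-1}y^j=0.
\]
This proves \eqref{eq:linear}.
\end{proof}

These formulas can be inverted, so that $[C]$ is recovered from bundles of degree zero.

\begin{proposition}\label{pr:invert}
The $\sP$-algebra $\cA$ is generated by $x_0$ and the $b_r$ with $r\ge2$.
\end{proposition}

\begin{proof}
Let $\cA'$ be the subalgebra they generate. The Euclidean algorithm gives
\begin{equation}\label{eq:gcd}
 x_ix_j=x_0\,x_{\gcd(i,j,n)}.
\end{equation}
So $\cA/\cA'$ is a finitely generated $\sP[x_0]$-module. It suffices to show that it vanishes modulo $x_0$ and that it vanishes after $x_0$ is inverted.

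Modulo $x_0$ we have $\mathfrak m^2=0$ by \eqref{eq:gcd}. The $\sP$-module $\cA/(\cA'+x_0\cA)$ is spanned by $x_1,\dots,x_{n-1}$. By \eqref{eq:linear}, the relation
\[
 \sum_{i=1}^{n-1}r\bL^{-ri}x_i=(1-\bL^{-rn})\,G(\bL^{-1})
\]
holds in this module for all $r\ge2$. Let $\tau$ be the shift $r\mapsto r+1$ on sequences. For $0<i<n$, apply the operator
\[
 (\tau-1)(\tau-\bL^{-n})(\tau-\bL^{-i})\prod_{0<j<n,\ j\ne i}(\tau-\bL^{-j})^2.
\]
It kills the right-hand side and every term on the left except the $i$-th. That term becomes $x_i$ times a unit of $\sP$. Hence every $x_i$ vanishes in the quotient.

In $\cA[x_0^{-1}]$, put $e_i=x_i/x_0$. By \eqref{eq:gcd} we have $e_i=e_{\gcd(i,n)}$ and $e_ie_j=e_{\gcd(i,j,n)}$. M\"obius inversion gives orthogonal idempotents $f_c$, indexed by the divisors $c$ of $n$, with $\sum_cf_c=1$ and $e_i=\sum_{c\mid i}f_c$. Then $G(z)=x_0\sum_cf_c\,z^c/(1-z^c)$. The equality \eqref{eq:linear} for $r=2$ becomes
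\[
 \frac{b_2-1}{x_0}=\sum_{c\mid n}\frac{f_c}{\bL^c+1}.
\]
The differences of the coefficients $1/(\bL^c+1)$ are units of $\sP$. By Lagrange interpolation, every $f_c$ lies in $\cA'[x_0^{-1}]$, and hence so does every $x_i$.
\end{proof}

Now let $C=C_\xi$, and identify $\Pic^0_C$ with $E$. For $z\in E(L)$, let $\alpha_\xi(z)\in\Br(L)$ be the class of the fibre of the $\bG_m$-gerbe $\cP^0\to E$. This class is additive in $\xi$. Indeed, $z$ corresponds to a commutative extension of $E_L$ by $\bG_m$, and up to sign $\alpha_\xi(z)$ is the image of $\xi$ under the connecting homomorphism $H^1(L,E)\to H^2(L,\bG_m)$.

Let $\cM_r(\xi)$ be the stack of semistable bundles of rank $r$ and degree zero on $C_\xi$. By Atiyah's classification \cite{At}, such a bundle over $\overline F$ has the form
\begin{equation}\label{eq:Atiyah}
 \bigoplus_{z\in E(\overline F),\ j\ge1}(\cL_z\otimes\cF_j)^{\oplus m(z,j)}
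\end{equation}
for unique multiplicities $m(z,j)$. Here $\cL_z$ is the line bundle given by $z$. The bundle $\cF_j$ is the indecomposable iterated extension of $\cO_C$ of rank $j$, and it is defined over $F$. The coarse moduli map $\cM_r(\xi)\to\Sym^rE$ sends \eqref{eq:Atiyah} to $\sum j\,m(z,j)\,[z]$; see \cite{Tu}.

\begin{lemma}\label{lm:local}
For $D\in(\Sym^rE)(F)$, the class of the fibre $\cM_r(\xi)_D$ depends only on $D$ and on the subgroup of $\Br(D_{\mathrm{red}})$ generated by $\alpha_\xi$.
\end{lemma}

\begin{proof}
Put $Z=D_{\mathrm{red}}\times\{1,\dots,r\}$. The geometric points of the fibre correspond, compatibly with the Galois action, to the finitely many functions $m\colon Z(\overline F)\to\bZ_{\ge0}$ with $\sum j\,m(z,j)\,[z]=D$. So the fibre is stratified by its residual gerbes $\cG_m$, one for each Galois orbit. Each $\cG_m$ is a gerbe over the field of definition of $m$, and we work over that field.

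The universal line bundle $\cL$ on $C\times Z$ is twisted by $\alpha_\xi$. Let $\cF$ be the bundle on $C\times Z$ which equals $\cF_j$ on the $j$-th copy of $C\times D_{\mathrm{red}}$. Sending $W$ to the direct image of $\cL\otimes\cF\otimes W^\vee$ on $C$ defines a morphism $\cV_m(\alpha_\xi)\to\cG_m$. On geometric stabilizers it is the inclusion of the Levi subgroup $\prod\GL_{m(z,j)}$ into the automorphism group of \eqref{eq:Atiyah}. Its fibre over a bundle is therefore a torsor under the unipotent radical of the automorphism group. This is an affine space, whose dimension $u(m)$ does not depend on $\xi$. Hence
\[
 [\cG_m]=\bL^{-u(m)}[\cV_m(\alpha_\xi)],
\]
and Proposition~\ref{pr:Amitsur} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:curves}]
Choose $n$ so that all the curves in the statement have a line bundle of degree $n$. Let $Q_r\subset\Sym^rE$ be the locus of cycles with sum zero. For $C=C_\xi$, the map \eqref{eq:ev} sends $x_0$ to $[\cM_1(\xi)]$ and $b_r$ to $(\bL-1)[\cM_r(\xi)|_{Q_r}]$. By Proposition~\ref{pr:invert}, $[C_\xi]$ is therefore a $\sP$-linear combination of classes of stacks
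\[
 \cX(\xi)=\bigl(\cM_{r_1}(\xi)\times\dots\times\cM_{r_l}(\xi)\bigr)\big|_Q,\qquad Q\subset\prod_i\Sym^{r_i}E.
\]
The coefficients and the subvarieties $Q$ are the same for all the curves in question. So it suffices to prove (1) and (2) with $\cX(\xi)$ in place of $C_\xi$. By Lemma~\ref{lm:fibres}, we may do this for the fibres over a point $s=(D_1,\dots,D_l)\in Q(L)$. Put $Z=\coprod_i(D_i)_{\mathrm{red}}$.

In case (1), the classes $\alpha_{a\xi}=a\alpha_\xi$ and $\alpha_\xi$ generate the same subgroup of $\Br(Z)$, and Lemma~\ref{lm:local} gives the equality.

In case (2), consider
\[
 x=[\cX(\xi+\eta)_s]-[\cX(\eta)_s]-[\cX(\xi)_s]+[\cX(0)_s]\in R_L.
\]
Over an extension which splits $\alpha_\xi|_Z$, the first two terms cancel by Lemma~\ref{lm:local}, and so do the last two. By symmetry, $x$ also vanishes over every extension which splits $\alpha_\eta|_Z$. These two Brauer classes have coprime orders, so $x=0$ by Proposition~\ref{pr:split}.
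\end{proof}

\section{Elliptic K3 surfaces}\label{sc:K3}

Let $X$ be a projective K3 surface. Put
\[
 \Lambda^0=H^2(X,\bZ),\qquad H=H^2(X,\bQ),\qquad N=\NS(X)\otimes\bQ.
\]
A subscript $p$ on a lattice or a vector space denotes tensor product with $\bZ_p$. Every even unimodular lattice $\Lambda\subset H$ of full rank is isometric to the K3 lattice and inherits a Hodge structure. By the surjectivity of the period map and the Torelli theorem \cite[Chapter 7]{Hu}, it is Hodge isometric to $H^2(X_\Lambda,\bZ)$ for a unique projective K3 surface $X_\Lambda$. We put
\[
 c(\Lambda)=[X_\Lambda]\in R_\bC.
\]
Let $O(N)$ act on $H$ by the identity on $N^\perp$, and similarly let $O(N_p)$ act on $H_p$. The action of $O(N)$ is by Hodge isometries, so
\begin{equation}\label{eq:global}
 c(g\Lambda)=c(\Lambda)\qquad\text{for }g\in O(N).
\end{equation}

Let $\ell\subset N$ be an isotropic line, and let $f$ generate $\ell\cap\Lambda$. For $k\ge1$ we form the Kneser neighbour
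\[
 \Lambda^{\ell,k}=\{x\in\Lambda\mid(x,f)\in k\bZ\}+\bZ\,\frac fk.
\]
One can write $\Lambda=(\bZ f\oplus\bZ e)\perp K$ with $e$ isotropic and $(e,f)=1$. Then $\Lambda^{\ell,k}=(\bZ k^{-1}f\oplus\bZ ke)\perp K$. So $\Lambda^{\ell,k}$ is even and unimodular, it agrees with $\Lambda$ at the primes not dividing $k$, and $(\Lambda^{\ell,k})^{\ell,k'}=\Lambda^{\ell,kk'}$. We use the same notation over $\bZ_p$.

\begin{lemma}\label{lm:moves}
\begin{enumerate}
\item If $(f,h)$ is prime to $k$ for some $h\in N\cap\Lambda$, then $c(\Lambda^{\ell,k})=c(\Lambda)$.
\item If $k$ and $k'$ are coprime, then $c(\Lambda^{\ell,kk'})+c(\Lambda)=c(\Lambda^{\ell,k})+c(\Lambda^{\ell,k'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Change the Hodge isometry $\Lambda\simeq H^2(X_\Lambda,\bZ)$ by a sign and an element of the Weyl group so that $f$ is nef. Then $f$ is the fibre class of an elliptic fibration $X_\Lambda\to\bP^1$ \cite[Chapters 2 and 8]{Hu}. Write its generic fibre as $C_\xi$.

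The relative Jacobian $J^k\to\bP^1$ is the relatively minimal model of $\Pic^k(C_\xi)=C_{k\xi}$. It is a K3 surface, namely the moduli space of sheaves with Mukai vector $v=(0,f,k)$ which are stable for a generic polarization \cite[Chapter 11, \S4]{Hu}. By Mukai's theorem \cite{Mu}, $H^2(J^k,\bZ)$ is Hodge isometric to $v^\perp/\bZ v$. The lattice $v^\perp$ consists of the triples $(r,x,s)$ with $(x,f)=rk$, and its quadratic form is $(x,x)-2rs$. The map
\[
 (r,x,s)\longmapsto x-\frac sk\,f
\]
induces a Hodge isometry $v^\perp/\bZ v\simeq\Lambda^{\ell,k}$. Thus $c(\Lambda^{\ell,k})=[J^k]$.

An elliptic K3 surface has no multiple fibres, so $X_\Lambda\to\bP^1$ has sections locally in the \'etale topology. By the uniqueness of minimal regular models, all the $J^k$ are \'etale locally isomorphic over $\bP^1$. In particular they have isomorphic closed fibres. By Lemma~\ref{lm:fibres}, it remains to prove the two identities for the generic fibres.

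The order of $\xi$ divides $(f,h)$, so (1) follows from Theorem~\ref{th:curves}(1). For (2), write $\xi=\xi_1+\xi_2$, where the order of $\xi_1$ divides a power of $k$ and the order of $\xi_2$ is prime to $k$. For $a\in\{1,k\}$ and $a'\in\{1,k'\}$, the two parts of Theorem~\ref{th:curves} give
\[
 [C_{aa'\xi}]=[C_{a\xi_1}]+[C_{a'\xi_2}]-[E].
\]
These four equalities imply (2).
\end{proof}

For the rest of the section, let $X$ be as in Theorem~\ref{th:main}. Then $N$ has dimension at least three and contains an isotropic line. For $\rho\ge5$ this is Meyer's theorem on indefinite rational quadratic forms. The isotropic lines form a smooth quadric of positive dimension with a rational point, so they satisfy weak approximation.

For each prime $p$, consider the graph whose vertices are the even unimodular $\bZ_p$-lattices $M\subset H_p$ of full rank. We join $M$ to $M^{\ell,p}$ for every isotropic line $\ell\subset N_p$. The lattice $M^{\ell,p}$ depends only on a generator of $\ell\cap M$ modulo $p^2M$, so it is locally constant in $\ell$. Let $\Gamma_p$ be the connected component of $\Lambda^0_p$, and let $\Gamma$ be the set of lattices $\Lambda$ with $\Lambda_p\in\Gamma_p$ for all $p$.

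A lattice is determined by its localizations, and finitely many of these may be changed at will. For $M\in\Gamma_p$, let $\Lambda^0[M]$ be obtained from $\Lambda^0$ by replacing $\Lambda^0_p$ with $M$. Put
\[
 c_p(M)=c(\Lambda^0[M])-c(\Lambda^0).
\]

\begin{lemma}\label{lm:additive}
For every $\Lambda\in\Gamma$ we have $c(\Lambda)=c(\Lambda^0)+\sum_pc_p(\Lambda_p)$.
\end{lemma}

\begin{proof}
Take $\Lambda\in\Gamma$, distinct primes $p$ and $q$, and isotropic lines $\ell_1\subset N_p$ and $\ell_2\subset N_q$. By weak approximation, there is an isotropic line $\ell\subset N$ which defines the same neighbour of $\Lambda_p$ as $\ell_1$, and the same neighbour of $\Lambda_q$ as $\ell_2$. Apply Lemma~\ref{lm:moves}(2) with $(k,k')=(p,q)$. It says that the increment of $c$ along an edge at $p$ does not change when the component at $q$ is moved along an edge.

The graphs $\Gamma_q$ are connected, and two lattices differ at only finitely many primes. So the increment of $c$ along an edge of $\Gamma_p$ is independent of all the other components, and it equals the increment of $c_p$. We add up these increments along a path from $\Lambda^0$ to $\Lambda$.
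\end{proof}

\begin{lemma}\label{lm:invariant}
The group $O(N_p)$ preserves $\Gamma_p$ and the function $c_p$.
\end{lemma}

\begin{proof}
The group is generated by reflections. So we consider the reflection $s_w$ in an anisotropic vector $w\in N_p$. Isotropic vectors span $N_p$, so there is an isotropic line $\ell\subset N_p$ not orthogonal to $w$. The plane $\Pi$ spanned by $\ell$ and $w$ is hyperbolic. Let $f$ generate $\ell\cap\Lambda^0_p$, and let $e\in\Pi$ be the isotropic vector with $(e,f)=1$.

For large $a$, the lattice $(\Lambda^0_p)^{\ell,p^a}\in\Gamma_p$ contains $p^{-a}f$ and $p^ae$. So it is the member $M_a$ of a chain
\[
 M_b=(\bZ_p\,p^{-b}f\oplus\bZ_p\,p^be)\perp K\qquad(b\in\bZ),
\]
where $K\subset\Pi^\perp$. Since $M_{b+1}=M_b^{\ell,p}$, the whole chain lies in $\Gamma_p$. The reflection $s_w$ exchanges the two isotropic lines of $\Pi$ and fixes $\Pi^\perp$ pointwise, so it permutes the $M_b$. As $s_w$ is an automorphism of the graph, it preserves $\Gamma_p$. This holds for every $p$, so $O(N)$ preserves $\Gamma$.

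Next we show that $c_p$ is constant on the chain. Put $\Lambda=\Lambda^0[M_b]$, and choose a rational isotropic line $\ell'$ close to $\ell$. Then $\Lambda^{\ell',p}=\Lambda^0[M_{b+1}]$. A generator of $\ell'\cap\Lambda$ pairs to a $p$-adic unit with $p^be\in(N\cap\Lambda)_p$, and hence with some element of $N\cap\Lambda$. Lemma~\ref{lm:moves}(1) gives $c_p(M_{b+1})=c_p(M_b)$.

Finally, let $M\in\Gamma_p$ be arbitrary. Let $g\in O(N)$ be the reflection in a rational vector so close to $w$ that $gM=s_wM$ and $gM_0=s_wM_0$. Write out \eqref{eq:global} for $\Lambda^0[M]$ and for $\Lambda^0[M_0]$ using Lemma~\ref{lm:additive}, and subtract. The terms at the primes other than $p$ cancel, and we obtain
\[
 c_p(s_wM)-c_p(M)=c_p(s_wM_0)-c_p(M_0).
\]
The right-hand side is zero, because $s_wM_0$ belongs to the chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A Fourier--Mukai partner $Y$ of $X$ is a K3 surface. By the derived Torelli theorem \cite{Mu,Or}, two projective K3 surfaces are D-equivalent if and only if their transcendental lattices are Hodge isometric; see \cite[Chapter 16]{Hu} for both facts. By Witt's theorem, a Hodge isometry $T(Y)\simeq T(X)$ extends to an isometry $H^2(Y,\bQ)\simeq H$, which again preserves the Hodge structures. Let $\Lambda$ be the image of $H^2(Y,\bZ)$. Then $Y\simeq X_\Lambda$, and $T(X)$ is a primitive sublattice of both $\Lambda$ and $\Lambda^0$.

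Witt's theorem also holds over $\bZ_p$, including $p=2$: an isometry between primitive sublattices of an even unimodular $\bZ_p$-lattice extends to an isometry of the whole lattice \cite[\S4]{Kn}. Since $\Lambda^0$ and $\Lambda$ are isometric, there is therefore an isometry $\Lambda^0_p\to\Lambda_p$ which is the identity on $T(X)_p$. In other words,
\begin{equation}\label{eq:gp}
 \Lambda_p=g_p\Lambda^0_p\qquad\text{for some }g_p\in O(N_p).
\end{equation}
By Lemma~\ref{lm:invariant}, we have $\Lambda\in\Gamma$ and $c_p(\Lambda_p)=c_p(\Lambda^0_p)=0$ for all $p$. Lemma~\ref{lm:additive} gives $[Y]=c(\Lambda)=c(\Lambda^0)=[X]$ in $R_\bC$.
\end{proof}

\section{Complements to Theorem~\ref{th:main}}\label{sc:complements}

We begin with the converse. The argument is that of \cite{Ef,Me1}, where it is applied to L-equivalence.

\begin{proof}[Proof of Corollary~\ref{cr:iff}]
One implication is Theorem~\ref{th:main}. For the other, we use the homomorphism from $K_0(\Var/\bC)$ to the Grothendieck ring of the additive category of polarizable integral Hodge structures \cite[Section 3]{Ef}. It sends a smooth projective variety to its cohomology modulo torsion, and its target is graded by weight. If $[X]=[Y]$ in $R_\bC$, then a monic polynomial in $\bL$ kills $[X]-[Y]$. The component of highest weight gives
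\[
 H^2(X,\bZ)\oplus M\simeq H^2(Y,\bZ)\oplus M
\]
for some Hodge structure $M$ of weight two.

For a Hodge structure $W$ of weight two, let $N(W)$ be the group of Hodge classes and let $T(W)$ be the common kernel of all morphisms $W\to\bZ(-1)$. Both functors are additive. Cancelling $M$ in the finite groups $W/(N(W)\oplus T(W))$ shows that the discriminants of $T(X)$ and $T(Y)$ have the same absolute value. The functors
\[
 \Hom(T(X),T(W))\qquad\text{and}\qquad
 \operatorname{coker}\bigl(\Hom(T(X),T(W))\otimes T(X)\to T(W)\bigr)
\]
are also additive, with values in finitely generated abelian groups. Cancelling again, we find that $\Hom(T(X),T(Y))\simeq\bZ$ and that a generator $\varphi$ is surjective. The two lattices have the same rank, so $\varphi$ is an isomorphism of Hodge structures.

By the hypothesis on endomorphisms, $\varphi$ multiplies the intersection form by a rational number. This number is positive by the Hodge--Riemann relations, and it equals $1$ by the comparison of discriminants. So $X$ and $Y$ are D-equivalent.
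\end{proof}

The next example shows that Theorem~\ref{th:main} is not a formal consequence of Theorem~\ref{th:curves}(1).

\begin{example}\label{ex:many}
Let $3\le\rho\le10$, and let $m$ be a product of $l$ distinct odd primes. By \cite[Corollary 2.9]{Mo} there is a K3 surface $X$ with
\[
 \NS(X)\simeq\bigl(U\oplus\langle-2\rangle^{\oplus(\rho-2)}\bigr)(m),
\]
where $U$ is the hyperbolic plane and $(m)$ scales the form by $m$. This surface is elliptic. We take it very general, so that the only Hodge isometries of $T(X)$ are $\pm1$.

To a partner $Y=X_\Lambda$ as in \eqref{eq:gp}, attach
\[
 \epsilon(Y)=(\det g_p)_{p\mid m}\in\{\pm1\}^l/\{\pm(1,\dots,1)\}.
\]
This is well defined. An element of $O(N_p)$ which preserves $\Lambda^0_p$ acts trivially on the discriminant group of $\NS(X)_p$. For $p\mid m$ it is then congruent to the identity modulo $p$, so its determinant is $1$. Moreover, $Y$ determines $\Lambda$ up to $O(N)$. Every value of $\epsilon$ occurs, because we can apply a reflection to $\Lambda^0_p$ at any chosen primes without changing the transcendental lattice.

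Every elliptic fibration on a partner has multisection index divisible by $m$. So passing to a coprime Jacobian does not change $\Lambda_p$ for $p\mid m$, and it preserves $\epsilon$. Thus $X$ has $2^{l-1}$ partners, no two of which are linked by a chain of coprime Jacobians, even if the fibration is changed at each step. By Theorem~\ref{th:main}, all of them have the same class in $R_\bC$.
\end{example}

\begin{remark}
Lemma~\ref{lm:moves} also holds in Picard number two. Let $X$ be an elliptic K3 surface whose N\'eron--Severi lattice has Gram matrix
$\left(\begin{smallmatrix}2d&t\\t&0\end{smallmatrix}\right)$.
If $\gcd(d,t)$ is $1$ or a prime power, then every partner of $X$ is a coprime Jacobian of one of its elliptic fibrations \cite[Theorem 1.2]{MSh}. So \eqref{eq:main} holds for these surfaces as well.
\end{remark}

Our argument goes no further than this. An elliptic K3 surface of Picard number two has only two isotropic lines, so the weak approximation used in Lemma~\ref{lm:additive} fails. A K3 surface without an elliptic fibration has no isotropic line at all. We have not been able to settle the following.

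\begin{problem}
Does \eqref{eq:main} hold for every pair of D-equivalent complex K3 surfaces?
\end{problem}

\end{document}
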